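\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}
\newcommand{\mn}[1]{\|#1\|_{\Mult(\cH)}}
\newcommand{\pn}[1]{\|#1\|_{\Mult(\cH),n}}

\title{Multiplier tests and subhomogeneity for unitarily invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

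\begin{document}

\begin{abstract}
We show that the multiplier norm of a unitarily invariant space on the ball can be tested, up to a constant, on Pick matrices of bounded size only if the multiplier algebra is $H^\infty$. For regular spaces, we show that the multiplier algebra is isometrically subhomogeneous only if it is $H^\infty$ isometrically. The corresponding statement about topological subhomogeneity is false: every holomorphic Lipschitz algebra is the multiplier algebra of a regular unitarily invariant space. It becomes true if the space has the Pick property, or if the coefficients of the kernel satisfy $a_{k+1}/a_k=1+O(1/k)$, and this rate is best possible. These results answer questions of Aleman, Hartz, M\textsuperscript{c}Carthy and Richter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\cH$ be a reproducing kernel Hilbert space with kernel $K$. The norm of a function $\varphi$ in the multiplier algebra $\Mult(\cH)$ is the least $C\ge0$ for which all Pick matrices
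\begin{equation}\label{eq:pick}
\big[K(z_i,z_j)(C^2-\varphi(z_i)\overline{\varphi(z_j)})\big]_{i,j=1}^n
\end{equation}
are positive semi-definite. Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{AHMR} asked when matrices of one fixed size $n$ are enough, and they related this to the subhomogeneity of $\Mult(\cH)$. Their problem has a completely isometric, an isometric and a topological form \cite[Questions 1.1 and 1.5]{AHMR}.

We study it for \emph{unitarily invariant spaces} on the unit ball $\bB_d\subset\bC^d$, where $d<\infty$. These are the spaces with a kernel
\[
K(z,w)=\sum_{k=0}^\infty a_k\langle z,w\rangle^k,\qquad a_0=1,\quad a_k>0 .
\]
Such a space is \emph{regular} if $a_k/a_{k+1}\to1$. The standard examples are the spaces $\cH_s(\bB_d)$ with $a_k=(k+1)^s$, where $s\in\bR$. For $a\ge0$, the weighted Dirichlet space $\cD_a(\bB_d)$ of \cite{AHMR} equals $\cH_{a-1}(\bB_d)$ with equivalent norms.

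The completely isometric form of the problem was solved for all regular spaces in \cite[Theorems 1.2 and 1.6]{AHMR}: the answer is positive only if $\Mult(\cH)=H^\infty(\bB_d)$ completely isometrically. The topological form was answered negatively for $\cD_a(\bB_d)$ with $0\le a<\frac{d+1}2$ in \cite[Theorems 1.3 and 1.7]{AHMR}. Hartz, Richter and Shalit \cite[Section 6]{HRS} extended this to $0\le a<d$, which is the strongest earlier result known to us. Both papers depend on the behavior of these particular spaces under conformal automorphisms. Here we treat the isometric and topological forms for general kernels.

\subsection{$n$-point multiplier norms}
The \emph{$n$-point multiplier norm} $\pn{\varphi}$ is the least $C$ for which the matrices \eqref{eq:pick} of size $n$ are positive semi-definite. Put $N_k=\binom{k+d-1}{d-1}$. Our first result needs no regularity.

\begin{thm}\label{thm:test}
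Let $\cH$ be a unitarily invariant space on $\bB_d$ on which the coordinate functions are multipliers. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are $n\in\bN$ and $C>0$ with $\mn{\varphi}\le C\pn{\varphi}$ for all $\varphi\in\Mult(\cH)$.
\item $\Mult(\cH)=H^\infty(\bB_d)$ with equivalent norms.
\item $\displaystyle\sup_{k\le l}\frac{a_kN_l}{a_lN_k}<\infty$.
\end{enumerate}
\end{thm}

Thus, if some finite number of points suffices, then one point suffices. The proof uses (i) only for homogeneous polynomials. One of its ingredients is Szemer\'edi's theorem on arithmetic progressions.

\subsection{Subhomogeneity}
Following \cite{AHMR}, a unital Banach algebra $\cA$ is \emph{topologically $n$-subhomogeneous} if there are $C_1,C_2>0$ such that
\begin{equation}\label{eq:subhom}
\|a\|\le C_1\sup_\pi\|\pi(a)\|\qquad(a\in\cA),
\end{equation}
where $\pi$ runs through the unital homomorphisms $\cA\to M_k$ with $k\le n$ and $\|\pi\|\le C_2$. It is \emph{isometrically $n$-subhomogeneous} if one can take $C_1=C_2=1$. We omit $n$ if the property holds for some $n$.

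For a finite set $F\subset\bB_d$, let $\pi_F(\varphi)$ be multiplication by $\varphi|_F$ on $\cH|_F$. Then $\pi_F$ is a contractive representation of dimension $|F|$, and
\begin{equation}\label{eq:npoint}
\pn{\varphi}=\sup_{|F|\le n}\|\pi_F(\varphi)\| .
\end{equation}
So an $n$-point test implies $n$-subhomogeneity. The isometric form of the problem has the following solution.

\begin{thm}\label{thm:iso}
Let $\cH$ be a regular unitarily invariant space on $\bB_d$. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item There is $n\in\bN$ with $\mn{\varphi}=\pn{\varphi}$ for all $\varphi\in\Mult(\cH)$.
\item $\Mult(\cH)$ is isometrically subhomogeneous.
\item $\Mult(\cH)=H^\infty(\bB_d)$ isometrically.
\end{enumerate}
\end{thm}

Regularity cannot be omitted here; see Remark \ref{rem:periodic}. For topological subhomogeneity we prove the following.

\begin{thm}\label{thm:top}
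Let $\cH$ be a regular unitarily invariant space on $\bB_d$. Assume that
\begin{enumerate}[label=\normalfont(\alph*)]
\item there is $C>0$ with $a_k\le Ca_l$ whenever $k\le l\le2k$, or
\item $\cH$ has the Pick property.
\end{enumerate}
Then $\Mult(\cH)$ is topologically subhomogeneous if and only if $\Mult(\cH)=H^\infty(\bB_d)$.
\end{thm}

Condition (a) holds whenever $a_{k+1}/a_k=1+O(1/k)$. In particular, for every $s\in\bR$, the algebra $\Mult(\cH_s(\bB_d))$ is topologically subhomogeneous if and only if $s\ge d-1$. The range $s\ge-1$ is the result of \cite{AHMR,HRS}, and the range $s<-1$ answers \cite[Question 10.1]{AHMR}.

In view of the first two theorems, one would expect Theorem \ref{thm:top} to hold for every regular space. This is false, and the rate $O(1/k)$ is the exact threshold. Let $\Lambda_\alpha(\bB_d)$ be the algebra of holomorphic Lipschitz (H\"older--Zygmund) functions of order $\alpha$.

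\begin{thm}\label{thm:examples}
Let $d\in\bN$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For each $\alpha>0$, there is a regular unitarily invariant space $\cH$ on $\bB_d$ with $\Mult(\cH)=\Lambda_\alpha(\bB_d)$. This algebra is topologically $(\lfloor\alpha\rfloor+2)$-subhomogeneous, and it is not topologically $n$-subhomogeneous for $n<\alpha+1$.
\item Let $\psi:\bN\to(0,\infty)$ tend to infinity. There is a regular unitarily invariant space $\cH$ on $\bB_d$ with $a_{k+1}/a_k=1+O(\psi(k)/k)$ such that $\Mult(\cH)$ is topologically $2$-subhomogeneous and $\Mult(\cH)\ne H^\infty(\bB_d)$.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:test}, none of these spaces admits an $n$-point test. Hence the topological forms of Questions 1.1 and 1.5 in \cite{AHMR} are not equivalent.

Section \ref{sec:hom} collects estimates for homogeneous multipliers. In Section \ref{sec:matrices}, we reduce the topological problem to powers of linear functions. Theorems \ref{thm:test}, \ref{thm:iso}, \ref{thm:top} and \ref{thm:examples} are proved in Sections \ref{sec:test}, \ref{sec:iso}, \ref{sec:top} and \ref{sec:examples}, respectively. Section \ref{sec:reflexive} answers \cite[Question 10.2]{AHMR} on reflexive algebras, and Section \ref{sec:questions} records what remains open.

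We write $x\lesssim y$ for an inequality up to a constant factor, and $x\approx y$ if $x\lesssim y\lesssim x$. The symbol $\|\cdot\|_\infty$ denotes the supremum norm on $\bB_d$.

\section{Homogeneous multipliers}\label{sec:hom}

In this section, we express the norms of homogeneous multipliers in terms of the kernel. We claim no novelty for this material.

Let $\sigma$ be normalized surface measure on $\partial\bB_d$, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. The space $\cP_k$ of homogeneous polynomials of degree $k$ has dimension $N_k$. As a subspace of $L^2(\sigma)$, it has reproducing kernel $N_k\langle z,w\rangle^k$; see \cite[Section 1.4]{Rudin}. Writing $\ell_\zeta(z)=\langle z,\zeta\rangle$ for $\zeta\in\partial\bB_d$, we therefore have
\begin{equation}\label{eq:repro}
p=N_k\int p(\zeta)\,\ell_\zeta^k\,d\sigma(\zeta)\quad(p\in\cP_k),
\qquad
\int|\langle\lambda,\zeta\rangle|^{2k}\,d\sigma(\zeta)=\frac{|\lambda|^{2k}}{N_k}.
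\end{equation}
If $f=\sum f_k$ is the homogeneous expansion of $f\in\cH$, then
\[
\|f\|_\cH^2=\sum_{k=0}^\infty\beta_k^2\|f_k\|_2^2,\qquad\text{where }\beta_k=(N_k/a_k)^{1/2}.
\]
We identify a positive sequence with the corresponding diagonal matrix on the Hardy space $\bigoplus_k\cP_k\subset L^2(\sigma)$. Let $T_\varphi$ be the block matrix of multiplication by a holomorphic function $\varphi$ on this space. Then $\mn{\varphi}=\|\beta T_\varphi\beta^{-1}\|$.

The closed unit ball of $\Mult(\cH)$ is convex, closed under pointwise limits, and invariant under unitary changes of variables. Consequently, averaging over such changes of variables does not increase the multiplier norm.

The first lemma is a special case of a theorem of Kacnelson; compare \cite[Lemma 6.1]{AHMR}.

\begin{lem}\label{lem:monotone}
If $\rho$ is a positive non-increasing sequence, then $\|\rho T_\varphi\rho^{-1}\|\le\|\varphi\|_\infty$ for all $\varphi\in H^\infty(\bB_d)$.
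\end{lem}

\begin{proof}
Let $\Pi_k$ be the projection onto the polynomials of degree at most $k$, and let $\rho_\infty=\lim\rho_k$. Then
\[
\|\rho f\|_2^2=\rho_\infty^2\|f\|_2^2+\sum_k(\rho_k^2-\rho_{k+1}^2)\|\Pi_kf\|_2^2 .
\]
Now use $\|\Pi_k(\varphi f)\|_2=\|\Pi_k(\varphi\,\Pi_kf)\|_2\le\|\varphi\|_\infty\|\Pi_kf\|_2$.
\end{proof}

Define
\[
\omega(m)=\sup_{k\ge0}\frac{\beta_{k+m}}{\beta_k},\qquad\Omega(m)=\max_{0\le j\le m}\omega(j).
\]
Since $(N_k)$ is non-decreasing,
\begin{equation}\label{eq:aOmega}
a_k\le\Omega(m)^2a_{k+j}\qquad(0\le j\le m).
\end{equation}
We use the theorem of Ryll and Wojtaszczyk \cite{RW}: there is $c_d>0$ such that for each $m$, some $p_m\in\cP_m$ satisfies $\|p_m\|_\infty=1$ and $\|p_m\|_2\ge c_d$.

\begin{lem}\label{lem:omega}
Let $\cH$ be a unitarily invariant space on $\bB_d$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\mn{p}\le\omega(m)\|p\|_\infty$ for all $p\in\cP_m$.
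\item $\mn{p_m}\ge c_d\,\omega(m)$.
\item $\Mult(\cH)=H^\infty(\bB_d)$ if and only if $\omega$ is bounded. In this case the norms are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
(a) follows from $p\cP_k\subset\cP_{k+m}$.

(b) An orthonormal basis $(q_i)$ of $\cP_k\subset L^2(\sigma)$ satisfies $\sum_i|q_i|^2=N_k$ on the sphere. Thus $\sum_i\|p_mq_i\|_2^2\ge N_kc_d^2$, and $\|p_mq_i\|_2\ge c_d$ for some $i$. This gives $\mn{p_m}\ge c_d\beta_{k+m}/\beta_k$ for each $k$.

(c) If the algebras agree, then their norms are equivalent by the open mapping theorem, and $\omega$ is bounded by (b). If $\omega$ is bounded, then $\beta_k\approx\min_{j\le k}\beta_j$, and Lemma \ref{lem:monotone} applies.
\end{proof}

If the coordinate functions are multipliers, then each $\Omega(m)$ is finite by (b). If $\cH$ is regular, then $\beta_{k+1}/\beta_k\to1$, so $\limsup_m\omega(m)^{1/m}\le1$. In that case, (a) shows that each $\ell_\zeta$ is a multiplier of spectral radius at most $1$.

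\section{Reduction to powers of linear functions}\label{sec:matrices}

Our substitute for conformal automorphisms is the Cayley--Hamilton theorem, applied to powers of a matrix. Recurrences of this kind are familiar from Tur\'an's power sum method \cite{Turan}. Put $\kappa_n=n^22^{n+1}$.

\begin{lem}\label{lem:CH}
Let $A\in M_n$ have spectral radius $r\le1$, and let $m\ge n$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $1\le h\le m/n$, then $A^m=\sum_{i=1}^nc_iA^{m-ih}$ with $\sum_i|c_i|\le2^nr^h$.
\item We can write $A^m=\sum_{j=0}^{m-1}c_jA^j$ with $|c_j|\le\kappa_n/m$.
\item $\|A^m\|\le\sum_{i=0}^{n-1}\binom mi r^{m-i}(2\|A\|)^i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The coefficient of $x^{n-i}$ in the characteristic polynomial of $A^h$ has modulus at most $\binom nir^{ih}$. Apply the Cayley--Hamilton theorem to $A^h$ and multiply by $A^{m-nh}$.

(b) Average the identities in (a) over the $\lfloor m/n\rfloor\ge m/(2n)$ admissible values of $h$. A given exponent is of the form $m-ih$ for at most $n$ pairs $(i,h)$.

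(c) After a unitary change of basis, $A=D+X$, where $D$ is diagonal, $X$ is strictly upper triangular, $\|D\|=r$ and $\|X\|\le2\|A\|$. In the expansion of $(D+X)^m$, all products with at least $n$ factors $X$ vanish.
\end{proof}

The next estimate is related to the von Neumann inequality for matrices in \cite{HRS}. It applies only to homogeneous polynomials, but it does not require the matrices to form a row contraction.

\begin{lem}\label{lem:linear}
Let $\pi:\bC[z_1,\dots,z_d]\to M_n$ be a unital homomorphism such that every $\pi(\ell_\zeta)$ has spectral radius at most $1$. Then for $p\in\cP_m$,
\[
\|\pi(p)\|\le n2^n(2n)^{d-1}\,\|p\|_\infty\,\max_{j\le m}\ \sup_{\zeta\in\partial\bB_d}\|\pi(\ell_\zeta^j)\| .
\]
\end{lem}

\begin{proof}
Denote the last factor by $S$. Triangularizing the matrices $\pi(z_i)$ simultaneously, we find $\lambda_1,\dots,\lambda_n\in\bC^d$ such that $\pi(\ell_\zeta)$ has eigenvalues $\langle\lambda_i,\zeta\rangle$. By hypothesis, $|\lambda_i|\le1$. Let $h=\lfloor m/(2n)\rfloor$. Then
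\[
\|\pi(\ell_\zeta^m)\|\le2^nS\sum_{i=1}^n|\langle\lambda_i,\zeta\rangle|^{2h}.
\]
This is trivial if $h=0$, and otherwise it follows from Lemma \ref{lem:CH}(a) with $2h$ in place of $h$. Both identities in \eqref{eq:repro} now give
\[
\|\pi(p)\|\le N_m\|p\|_\infty\int\|\pi(\ell_\zeta^m)\|\,d\sigma(\zeta)\le n2^nS\|p\|_\infty\frac{N_m}{N_h}.
\]
Since $m+i\le2n(h+i)$ for $i\ge1$, we have $N_m\le(2n)^{d-1}N_h$.
\end{proof}

We will deduce Theorems \ref{thm:test} and \ref{thm:top} from the following criterion.

\begin{prop}\label{prop:criterion}
Let $\cH$ be a unitarily invariant space on which the coordinate functions are multipliers. Let $\mathcal F$ be a family of unital representations of $\Mult(\cH)$ of dimension at most $n$ such that $\pi(\ell_\zeta)$ has spectral radius at most $1$ for all $\pi\in\mathcal F$ and all $\zeta$. Suppose that
\begin{enumerate}[label=\normalfont(\arabic*)]
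\item $\mn{p}\lesssim\sup_{\pi\in\mathcal F}\|\pi(p)\|$ for all homogeneous polynomials $p$, and
\item for each $\varepsilon>0$ there is $C_\varepsilon$ with $\|\pi(\ell_\zeta^m)\|\le\varepsilon\,\Omega(m)+C_\varepsilon$ for all $\pi\in\mathcal F$, $\zeta\in\partial\bB_d$ and $m\ge0$.
\end{enumerate}
Then $\Mult(\cH)=H^\infty(\bB_d)$.
\end{prop}

\begin{proof}
Apply (1) to $p_m$. By Lemmas \ref{lem:omega}(b) and \ref{lem:linear}, there is $C$, independent of $m$ and $\varepsilon$, with $\omega(m)\le C(\varepsilon\Omega(m)+C_\varepsilon)$. The right-hand side is non-decreasing in $m$, so it also bounds $\Omega(m)$. Taking $\varepsilon=1/(2C)$ shows that $\Omega$ is bounded, and Lemma \ref{lem:omega}(c) applies.
\end{proof}

\section{The $n$-point norm}\label{sec:test}

The goal of this section is to verify condition (2) of Proposition \ref{prop:criterion} for the representations $\pi_F$. This leads to a weighted estimate for \emph{power sums of order $n$}, by which we mean sequences $E(k)=\sum_{i=1}^n\gamma_i\lambda_i^k$, $k\ge0$, with $\gamma_i\in\bC$ and $|\lambda_i|\le1$.

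Suppose that such a sequence $E$ is non-negative. Lemma \ref{lem:CH}, applied to the diagonal matrix with entries $\lambda_i$, gives
\begin{align}
E(k+nh)&\le2^n\max_{0\le i<n}E(k+ih)&&(h\ge1),\label{eq:step}\\
E(k+m)&\le\frac{\kappa_n}m\sum_{j=k}^{k+m-1}E(j)&&(m\ge n).\label{eq:average}
\end{align}
We also need Szemer\'edi's theorem \cite{Sz}: for $n\ge2$ and $\delta>0$, there is $Q\ge n$ such that every subset of $\{1,\dots,Q\}$ with more than $\delta Q$ elements contains an arithmetic progression of $n$ distinct terms.

\begin{lem}\label{lem:sums}
Assume that each $\Omega(m)$ is finite. For $n\in\bN$ and $\varepsilon>0$, there is $C>0$ such that
\[
\sum_{k=0}^\infty a_kE(k+m)\le\big(\varepsilon\,\Omega(m)^2+C\big)\sum_{k=0}^\infty a_kE(k)
\]
for all $m\ge0$ and all non-negative power sums $E$ of order $n$.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. Let $\delta=\varepsilon/(2\kappa_n)$, choose $Q$ by Szemer\'edi's theorem, and put $L=Q!$ and $M=2^{nL}$. We prove the estimate with $C=M\Omega(L)^2$. For $m<L$, it follows from \eqref{eq:aOmega}. So let $m=Lh+r$ with $h\ge1$ and $0\le r<L$, and define
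\[
B=\{k\ge0:E(k+m)>M\,E(k+r)\}.
\]

We claim that $B$ contains no progression $k_i=k_0+iqh$, $0\le i<n$, with $1\le q\le Q$. Given such a progression, put $u_i=E(k_0+r+iqh)$ for all $i\ge0$, and let $u_j$ be the largest of $u_0,\dots,u_{n-1}$. By \eqref{eq:step} and induction, $u_{n-1+t}\le2^{nt}u_j$ for $t\ge0$. Since $q$ divides $L$, we obtain
\[
E(k_j+m)=u_{j+L/q}\le2^{nL}u_j=M\,E(k_j+r).
\]
Thus $k_j\notin B$, which proves the claim.

A set of $Qh$ consecutive integers splits into $h$ progressions of length $Q$ and difference $h$. By the claim and the choice of $Q$, it contains at most $\delta Qh$ elements of $B$. As $m\ge Qh$, any $m$ consecutive integers contain at most $2\delta m$ elements of $B$. Using \eqref{eq:average} and \eqref{eq:aOmega}, we conclude that
\[
\sum_{k\in B}a_kE(k+m)\le\frac{\kappa_n\Omega(m)^2}m\sum_{k\in B}\sum_{j=k}^{k+m-1}a_jE(j)\le2\delta\kappa_n\Omega(m)^2\sum_ja_jE(j).
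\]
For the remaining terms, \eqref{eq:aOmega} gives
\[
\sum_{k\notin B}a_kE(k+m)\le M\sum_ka_kE(k+r)\le M\Omega(L)^2\sum_ja_jE(j).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:npoint}
Let $\cH$ be a unitarily invariant space on which the coordinate functions are multipliers. For $n\in\bN$ and $\varepsilon>0$, there is $C>0$ such that
\[
\pn{\ell_\zeta^m}\le\varepsilon\,\Omega(m)+C\qquad(m\ge0,\ \zeta\in\partial\bB_d).
\]
\end{prop}

\begin{proof}
Let $F=\{w_1,\dots,w_n\}\subset\bB_d$. The norm of $\pi_F(\varphi)$ is the norm of $M_\varphi^*$ on the space of functions $g=\sum_i\overline{c_i}K(\cdot,w_i)$. For such $g$, we have $\|g\|^2=\sum_ka_kE(k)$, where
\[
E(k)=\sum_{i,j}c_i\overline{c_j}\langle w_i,w_j\rangle^k=\Big\|\sum_ic_iw_i^{\otimes k}\Big\|^2
\]
is a non-negative power sum of order $n^2$. For $\varphi=\ell_\zeta^m$, the same computation gives
\[
\|M_\varphi^*g\|^2=\sum_ka_k\Big\|\sum_ic_i\langle w_i,\zeta\rangle^mw_i^{\otimes k}\Big\|^2\le\sum_ka_kE(k+m),
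\]
because pairing $m$ tensor factors with the unit vector $\zeta^{\otimes m}$ is a contraction. Apply Lemma \ref{lem:sums} with $n^2$ and $\varepsilon^2$, and take square roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Condition (iii) says that $\omega$ is bounded, so it is equivalent to (ii) by Lemma \ref{lem:omega}(c). Also, (ii) implies (i) with $n=1$. Suppose that (i) holds. The eigenvalues of $\pi_F(\ell_\zeta)$ are the values of $\ell_\zeta$ on $F$, so they lie in $\bD$. By \eqref{eq:npoint} and Proposition \ref{prop:npoint}, the family $\{\pi_F:|F|\le n\}$ satisfies the hypotheses of Proposition \ref{prop:criterion}. Hence (ii) holds.
\end{proof}

\section{Isometric subhomogeneity}\label{sec:iso}

Boundary representations, which are used in \cite{AHMR}, are not suited to a hypothesis about scalar multipliers only. We instead count dimensions. Subhomogeneity confines norming functionals to a set of bounded dimension, whereas the multiplier norm is strictly convex wherever it exceeds the supremum norm.

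\begin{proof}[Proof of Theorem \ref{thm:iso}]
The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) follow from \eqref{eq:npoint}. Suppose that $\Mult(\cH)$ is isometrically $n$-subhomogeneous. In this proof, we abbreviate $\|p\|=\mn{p}$. It suffices to show that $\|p\|=\|p\|_\infty$ for all polynomials $p$, since every $\varphi\in H^\infty(\bB_d)$ is the pointwise limit of its Fej\'er means, whose supremum norms are at most $\|\varphi\|_\infty$.

Assume that this fails. Let $V$ be the space of polynomials of degree at most $D$, where $D$ is so large that $\dim V>dn^2+2n$ and the open set
\[
U=\{p\in V:\|p\|>\|p\|_\infty\}
\]
is not empty. The function $\Phi(p)=\|p\|^2$ is convex on $V$, hence differentiable almost everywhere. Let $U'$ be the set of points in $U$ at which $\Phi$ is differentiable. We compute the derivative at $p\in U'$ in two ways.

First, $\beta T_p\beta^{-1}-T_p$ is compact, because $\beta_{k+j}/\beta_k\to1$ for each $j$ and the spaces $\cP_k$ are finite-dimensional. Thus the essential norm of $M_p$ is at most $\|p\|_\infty<\|p\|$. It follows that $\|pu_p\|_\cH=\|p\|$ for some unit vector $u_p\in\cH$. For all $q\in V$,
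\begin{equation}\label{eq:convex}
\Phi(p+q)\ge\Phi(p)+2\re\langle qu_p,pu_p\rangle_\cH+\|qu_p\|_\cH^2 .
\end{equation}

Second, there are contractive unital homomorphisms $\pi_\nu$ into $M_n$ with $\|\pi_\nu(p)\|\to\|p\|$; smaller representations can be enlarged by adding copies of the evaluation at $0$. Pass to a subsequence along which the matrices $\pi_\nu(z_i)$ converge. We obtain a commuting tuple $A\in M_n^d$ with $\|q(A)\|\le\|q\|$ for all $q\in V$ and $\|p(A)\|=\|p\|$. Choose unit vectors $x,y$ with $\langle p(A)x,y\rangle=\|p\|$, and define $G_p\in V^*$ by $G_p(q)=\|p\|\langle q(A)x,y\rangle$. Then
\[
\Phi(p+q)\ge|\langle(p+q)(A)x,y\rangle|^2\ge\Phi(p)+2\re G_p(q).
\]
A convex function has only one subgradient at a point of differentiability. Hence the linear term in \eqref{eq:convex} equals $2\re G_p(q)$.

The map $q\mapsto qu_p$ is injective on the finite-dimensional space $V$. So $U'$ is the union of the sets
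\[
U_j=\{p\in U':\|qu_p\|_\cH\ge\|q\|/j\text{ for all }q\in V\},\qquad j\in\bN .
\]
Let $p,p'\in U_j$. Adding \eqref{eq:convex} at $p$ with $q=p'-p$ to \eqref{eq:convex} at $p'$ with $q=p-p'$ gives
\[
j^{-2}\|p-p'\|^2\le\re(G_p-G_{p'})(p-p'),\qquad\text{so}\qquad\|p-p'\|\le j^2\|G_p-G_{p'}\|_{V^*}.
\]
Thus $U_j$ is a Lipschitz image of $\{G_p:p\in U_j\}$. This set lies in the range of the polynomial map
\[
M_n^d\times\bC^n\times\bC^n\to V^*,\qquad(A,x,y)\mapsto\big(q\mapsto y^Tq(A)x\big),
\]
where $z^\gamma$ is evaluated as $A_1^{\gamma_1}\cdots A_d^{\gamma_d}$. Therefore $U_j$ has Hausdorff dimension at most $2(dn^2+2n)<\dim_\bR V$. Consequently $U'$, and with it $U$, has Lebesgue measure zero. This is impossible for a non-empty open set.
\end{proof}

\begin{rem}\label{rem:periodic}
Let $d=1$, let $a_k=1$ for even $k$, and let $a_k=4$ for odd $k$. Writing $f(z)=g(z^2)+2zh(z^2)$ identifies $\cH$ with $H^2\otimes\bC^2$. Under this identification, a multiplier $\varphi$ becomes a $2\times2$ matrix multiplier whose value at $w^2\ne0$ has norm $\|\pi_{\{w,-w\}}(\varphi)\|$. So the multiplier norm equals the $2$-point norm, although $\mn{z}=2$. Thus Theorem \ref{thm:iso} fails without regularity.
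\end{rem}

\section{Topological subhomogeneity}\label{sec:top}

In this section, $\cH$ is regular. We verify condition (2) of Proposition \ref{prop:criterion} for general bounded representations, under either hypothesis of Theorem \ref{thm:top}.

\begin{lem}\label{lem:doubling}
Suppose that $a_k\lesssim a_l$ for $k\le l\le2k$. For each $\delta\in(0,1)$, there is $B_\delta$ such that
\[
\Big\|\sum_{j=0}^{m-1}c_j\ell_\zeta^j\Big\|_{\Mult(\cH)}\le B_\delta+\sqrt{2\delta}\,\Omega(m)
\]
whenever $m\ge1/\delta$, $\zeta\in\partial\bB_d$ and $|c_j|\le1/m$.
\end{lem}

\begin{proof}
We have $N_l\le2^{d-1}N_k$, and hence $\beta_l\lesssim\beta_k$, for $k\le l\le2k$. By iteration, there is $B_\delta$ with $\beta_l\le B_\delta\beta_k$ for $k\le l\le(1+1/\delta)k$. If $f$ is the polynomial in the statement and $g\in\cH$, then
\[
\|(fg)_l\|_\cH\le\sum_{k:\,0\le l-k<m}\frac{\beta_l}{m\beta_k}\|g_k\|_\cH .
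\]
It remains to estimate the norm on $\ell^2$ of the scalar matrix appearing here. The columns with $k\ge\delta m$ form a matrix with $m$ diagonals and entries at most $B_\delta/m$, so its norm is at most $B_\delta$. There are at most $2\delta m$ other columns, each with $m$ non-zero entries of size at most $\Omega(m)/m$. Their Hilbert--Schmidt norm is at most $\sqrt{2\delta}\,\Omega(m)$.
\end{proof}

Recall that $\cH$ has the \emph{Pick property} if, for every finite set $F$, every multiplier of $\cH|_F$ extends to a multiplier of $\cH$ of the same norm. The averaging step in the next proof is taken from \cite[Remark 6.3]{AHMR}.

\begin{lem}\label{lem:pick}
Suppose that $\cH$ has the Pick property, and let $\pi:\Mult(\cH)\to M_n$ be a bounded unital homomorphism. Then $\|\pi(\ell_\zeta^m)\|\le\|\pi\|\,\pn{\ell_\zeta^m}$.
\end{lem}

\begin{proof}
By unitary invariance, we may assume that $\ell_\zeta=z_1$. Put $A=\pi(z_1)$ and $M=\pn{z_1^m}$. Let $\lambda_1,\dots,\lambda_n\in\overline\bD$ be the eigenvalues of $A$, listed with multiplicity, and fix $r\in(0,1)$.

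For distinct $\mu_1,\dots,\mu_n\in\bD$, the Pick property gives a multiplier of norm at most $M$ that agrees with $z_1^m$ at the points $(\mu_i,0,\dots,0)$. After averaging over rotations of the last $d-1$ variables, it depends only on $z_1$. Let $\mu_i\to r\lambda_i$ and use Montel's theorem. We obtain $g\in H^\infty(\bD)$ such that $\mn{g(z_1)}\le M$ and $g(t)-t^m$ is divisible by $\prod_i(t-r\lambda_i)$. In particular, $g(rA)=r^mA^m$.

The function $g(rz_1)$ is a Poisson average of rotations of $g(z_1)$, so its multiplier norm is at most $M$. Its Taylor series converges in $\Mult(\cH)$, because $z_1$ has spectral radius at most $1$. Hence $r^m\|A^m\|=\|\pi(g(rz_1))\|\le\|\pi\|M$. Let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
If $\Mult(\cH)=H^\infty(\bB_d)$, then point evaluations determine the norm up to a constant. Conversely, suppose that \eqref{eq:subhom} holds, and let $\mathcal F$ be the family of representations occurring there. By regularity, each $\pi(\ell_\zeta)$ has spectral radius at most $1$. It remains to check condition (2) of Proposition \ref{prop:criterion}.

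In case (b), this follows from Lemma \ref{lem:pick} and Proposition \ref{prop:npoint}. In case (a), Lemmas \ref{lem:CH}(b) and \ref{lem:doubling} give
\[
\|\pi(\ell_\zeta^m)\|\le\kappa_nC_2\big(B_\delta+\sqrt{2\delta}\,\Omega(m)\big)\qquad(m\ge\max(n,1/\delta)),
\]
with $\delta$ arbitrarily small. For the finitely many remaining $m$, use $\|\pi(\ell_\zeta^m)\|\le C_2\omega(m)$.
\end{proof}

Among Pick spaces, only one example survives.

\begin{cor}
Let $\cH$ be a regular unitarily invariant space on $\bB_d$ with the Pick property. Then $\Mult(\cH)$ is topologically subhomogeneous if and only if $d=1$ and $\cH=H^2(\bD)$ with equivalent norms.
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity, Theorems \ref{thm:top} and \ref{thm:test} give $a_l\gtrsim a_kN_l/N_k\ge a_k$ for $l\ge k$. In particular, $a_l\gtrsim N_l$.

By the Pick property, for each $w\in\bB_d$ there is a contractive multiplier with $\varphi(0)=0$ and $|\varphi(w)|^2=1-1/K(w,w)$. The Schwarz lemma yields $K(w,w)\le(1-|w|^2)^{-1}$. Therefore, for $0<x<1$,
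\[
\frac{a_kx^k}{1-x}\lesssim\sum_{l\ge k}a_lx^l\le\frac1{1-x}.
\]
Letting $x\to1$ gives $a_k\lesssim1$. Hence $d=1$ and $a_k\approx1$.
\end{proof}

\section{Lipschitz algebras as multiplier algebras}\label{sec:examples}

We now prove Theorem \ref{thm:examples}. The idea is to give the sequence $\beta$ a deep dip in each of a sequence of dyadic intervals.

\subsection{Dyadic decompositions}
Fix a smooth function $\eta$ on $\bR$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For holomorphic $f$, put
\[
S_if=\sum_k\eta(2^{-i}k)f_k\quad(i\ge0),\qquad\Delta_if=S_if-S_{i-1}f\quad(i\ge1).
\]
Then $S_if$ has degree less than $2^{i+1}$, and $\Delta_if$ involves only degrees in $(2^{i-1},2^{i+1})$. Let $R_\theta f(z)=f(e^{\mathrm i\theta}z)$. By Fourier inversion, there is a Schwartz function $u$ such that
\begin{equation}\label{eq:LP}
\Delta_if=\int_\bR u(t)\,R_{t/2^i}f\,dt,\qquad\int_\bR u(t)\,dt=0 .
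\end{equation}
A similar integral formula holds for $S_i$. So these operators are uniformly bounded, both on $H^\infty(\bB_d)$ and on $\Mult(\cH)$.

Fix $\alpha>0$. For an integer $b\ge0$, define
\[
[f]_b=\|f\|_\infty+\sup_{i>b}2^{\alpha(i-b)}\|\Delta_if\|_\infty .
\]
The space $\Lambda_\alpha(\bB_d)$ consists of the holomorphic functions with $[f]_0<\infty$. For $\alpha<1$, these are the holomorphic functions that are H\"older continuous of order $\alpha$; see \cite[Section 6.4]{Rudin}. We use the classical description of Lipschitz spaces on the disc by the growth of derivatives (see \cite[Chapter 5]{Duren} and \cite[Appendix 2]{Peller}). Applied to the slice functions $f_\zeta(\lambda)=f(\lambda\zeta)$, it says that for each integer $j>\alpha$,
\begin{equation}\label{eq:HL}
[f]_0\approx\|f\|_\infty+\sup_{\zeta\in\partial\bB_d,\ \lambda\in\bD}(1-|\lambda|)^{j-\alpha}|f_\zeta^{(j)}(\lambda)| .
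\end{equation}

\subsection{Weights with dips}
Let $\phi$ be the continuous function on $\bR$ that vanishes outside $(1,\frac{35}{32})$, equals $1$ on $[\frac{33}{32},\frac{34}{32}]$, and is linear on the two remaining intervals. Given $b\ge0$ and a set $J\subset\{b+7,b+8,\dots\}$, define
\begin{equation}\label{eq:v}
v_k=\begin{cases}2^{-\alpha(j-b)\phi(k/2^j)}&\text{if }2^j\le k<2^{j+1}\text{ with }j\in J,\\1&\text{otherwise.}\end{cases}
\end{equation}
If $2^j\le k<2^{j+1}$ with $j\in J$, then
\begin{equation}\label{eq:slope}
|\log(v_{k+1}/v_k)|\le\tau_j:=32\,\alpha(j-b)2^{-j}\log2 .
\end{equation}
For all other $k$, we have $v_{k+1}=v_k$. Let $P_j$ be the projection onto the degrees in $[2^j,2^{j+1})$.

\begin{lem}\label{lem:model}
The following hold, with constants independent of $b$, $J$ and $j$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\|vT_fv^{-1}\|\lesssim[f]_b$ for all holomorphic $f$.
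\item If $j\in J$ and the polynomial $g$ involves only degrees in $(2^{j-3},2^{j-1})$, then
$\|P_jvT_gv^{-1}P_j\|\gtrsim2^{\alpha(j-b)}\|g\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assume that $[f]_b=1$. Let $E_j$ be the projection onto the degrees in $[2^j,\frac{35}{32}2^j]$, and let $E=I-\sum_{j\in J}E_j$. Since $v\le1$ and $v^{-1}E=E$, we have $\|vT_fv^{-1}E\|\le1$. For $j\in J$, write
\[
vT_fv^{-1}E_j=Y_j+\sum_{t\ge-6}X_{j,t},\qquad Y_j=vT_{S_{j-7}f}v^{-1}E_j,\quad X_{j,t}=vT_{\Delta_{j+t}f}v^{-1}E_j .
\]

As $j+t>b$, we have $\|X_{j,t}\|\le2^{\alpha(j-b)}2^{-\alpha(j+t-b)}=2^{-\alpha t}$. The range of $X_{j,t}$ involves only degrees in $[M,6M)$, where $M=2^j\max(1,2^{t-1})$. For fixed $t$, each degree lies in at most three of these intervals, and the projections $E_j$ are mutually orthogonal. Hence $\|\sum_jX_{j,t}\|\le\sqrt3\,2^{-\alpha t}$, which is summable over $t\ge-6$.

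Since $Y_j=P_jY_jP_j$, it remains to bound $\|Y_j\|$ uniformly. We claim that for every polynomial $g$ of degree at most $D$,
\begin{equation}\label{eq:low}
\|P_jvT_gv^{-1}P_j\|\le e^{\tau_jD}\|g\|_\infty .
\end{equation}
The left-hand side does not change if we replace $J$ with $\{j\}$. Then $\rho_k=v_ke^{-\tau_jk}$ is non-increasing by \eqref{eq:slope}, and $vT_gv^{-1}=\rho T_{\tilde g}\rho^{-1}$, where $\tilde g(z)=g(e^{\tau_j}z)$. The maximum principle on slices gives $\|\tilde g\|_\infty\le e^{\tau_jD}\|g\|_\infty$. So \eqref{eq:low} follows from Lemma \ref{lem:monotone}.

If $b\le i\le j-7$ and $s=j-i$, then
\[
2^{i+1}\tau_j=64\,\alpha(i-b+s)2^{-s}\log2\le\alpha\Big(\frac{i-b}2+4\Big)\log2 .
\]
Applying \eqref{eq:low} to each term of $S_{j-7}f=S_bf+\sum_{b<i\le j-7}\Delta_if$, we obtain
\[
\|Y_j\|\lesssim\sum_{i\ge b}2^{\alpha(i-b)/2}\,2^{-\alpha(i-b)}\lesssim1 .
\]

(b) We work in the norm $\|h\|=\|vh\|_2$. Choose $\zeta\in\partial\bB_d$ with $|g(\zeta)|=\|g\|_\infty$. Let $I$ be the set of integers in $[\frac{33}{32}2^j,\frac{34}{32}2^j]$, and put $h=\sum_{k\in I}\ell_\zeta^k$. Then $|I|\approx2^j$ and
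\[
\|h\|^2=\sum_{k\in I}\frac{v_k^2}{N_k}\approx2^{j(2-d)}2^{-2\alpha(j-b)} .
\]
The product $gh$ involves only degrees in $(\frac{37}{32}2^j,\frac{50}{32}2^j)$, where $v=1$. By \eqref{eq:repro} and the Cauchy--Schwarz inequality,
\[
|I|\,\|g\|_\infty=|(gh)(\zeta)|\le\Big(\sum_{l<2^{j+1}}N_l\Big)^{1/2}\|gh\|\lesssim2^{jd/2}\|gh\| .
\]
Thus $\|gh\|\gtrsim2^{\alpha(j-b)}\|g\|_\infty\|h\|$. Both $h$ and $gh$ lie in the range of $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Take $b=0$, $J=\{7,8,\dots\}$ and $\beta=v$, that is, $a_k=N_k/v_k^2$. By \eqref{eq:slope}, $a_{k+1}/a_k=1+O(\log k/k)$, so $\cH$ is regular. Lemma \ref{lem:model}(a) gives $\mn{f}\lesssim[f]_0$. For $i\ge5$, Lemma \ref{lem:model}(b) with $j=i+2$ gives
\[
2^{\alpha i}\|\Delta_if\|_\infty\lesssim\mn{\Delta_if}\lesssim\mn{f}.
\]
The terms with $i<5$ are controlled by $\|f\|_\infty\le\mn{f}$. Hence $\Mult(\cH)=\Lambda_\alpha(\bB_d)$ with equivalent norms.

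Let $s=\lfloor\alpha\rfloor+1$, and let $X\in M_{s+1}$ be the nilpotent Jordan block. For $\zeta\in\partial\bB_d$ and $\lambda\in\bD$, Leibniz's rule shows that
\[
\pi_{\zeta,\lambda}(f)=\sum_{j=0}^s(1-|\lambda|)^{j-\alpha j/s}\,\frac{f_\zeta^{(j)}(\lambda)}{j!}\,X^j
\]
defines a unital homomorphism. For $1\le j\le s$, we have $\alpha j/s<j$ and $\Lambda_\alpha\subset\Lambda_{\alpha j/s}$. So these homomorphisms are uniformly bounded, by \eqref{eq:HL} with $\alpha j/s$ in place of $\alpha$. By \eqref{eq:HL} again, the entries with $j=0$ and $j=s$ determine $[f]_0$ up to a constant. Thus the algebra is topologically $(s+1)$-subhomogeneous.

Finally, if it is topologically $n$-subhomogeneous, then $[z_1^m]_0\lesssim m^{n-1}$ by Lemma \ref{lem:CH}(c). For $m=2^i$ with $i\ge1$, we have $\Delta_iz_1^m=z_1^m$, so $[z_1^m]_0\ge m^\alpha$. Hence $n\ge\alpha+1$.
\end{proof}

\subsection{Sharpness of the rate}
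From now on, $\alpha=1/2$. We need a version of a classical theorem of Bernstein that is uniform in $b$.

\begin{lem}\label{lem:diff}
For $f\in H^\infty(\bB_d)$, and with constants independent of $b$,
\[
[f]_b\approx\|f\|_\infty+\sup_{\theta\ne0}|2^b\theta|^{-1/2}\|R_\theta f-f\|_\infty .
\]
\end{lem}

\begin{proof}
The inequality $\lesssim$ follows from \eqref{eq:LP}, written as $\Delta_if=\int u(t)(R_{t/2^i}f-f)\,dt$. Conversely, Bernstein's inequality gives $\|R_\theta g-g\|_\infty\le\min(2,D|\theta|)\|g\|_\infty$ if $g$ has degree at most $D$. Applying this to $f=S_bf+\sum_{i>b}\Delta_if$, we find that
\[
\|R_\theta f-f\|_\infty\lesssim[f]_b\sum_{t\ge0}\min(1,2^{b+t}|\theta|)\,2^{-t/2}\lesssim|2^b\theta|^{1/2}[f]_b .\qedhere
\]
\end{proof}

To prove part (b) of Theorem \ref{thm:examples}, we place finite groups of dips far apart and separate them by a decaying factor.

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
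Choose integers $b_\nu\ge0$, for $\nu\ge4$, such that $b_{\nu+1}\ge b_\nu+2\nu+2$ and $\psi(k)\ge2^\nu$ for all $k\ge2^{b_\nu}$. Put
\[
e_\nu=2^{b_\nu+2\nu+2},\qquad I_\nu=[2^{b_\nu},e_\nu),\qquad r_\nu=\exp(-2^{-b_\nu-\nu}).
\]
The intervals $I_\nu$ are disjoint. Let $v^{(\nu)}$ be the sequence \eqref{eq:v} with $b=b_\nu$ and $J=\{b_\nu+7,\dots,b_\nu+2\nu\}$. It is at least $2^{-\nu}$, and it equals $1$ outside $I_\nu'=[2^{b_\nu},e_\nu/2)$.

Let $v=\prod_\nu v^{(\nu)}$. Define $\rho_0=1$, $\rho_{k+1}=r_\nu\rho_k$ for $k\in I_\nu$, and $\rho_{k+1}=\rho_k$ for all other $k$. We take $\beta=v\rho$ and $a_k=N_k/\beta_k^2$. For $k\in I_\nu$, \eqref{eq:slope} gives
\[
|\log(\beta_{k+1}/\beta_k)|\lesssim\min(2^{-b_\nu},2^\nu/k),
\]
while $\beta_{k+1}=\beta_k$ for all other $k$. So $\cH$ is regular, and $a_{k+1}/a_k=1+O(\psi(k)/k)$.

For $f\in H^\infty(\bB_d)$, write $g_\nu(z)=f(r_\nu z)$. We claim that
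\begin{equation}\label{eq:claim}
\mn{f}\approx\sup_\nu\,[g_\nu]_{b_\nu}.
\end{equation}
Note that the right-hand side is at least $\|f\|_\infty$, since $r_\nu\to1$.

For the upper estimate, let $Z=\rho T_f\rho^{-1}$, so that $\|Z\|\le\|f\|_\infty$ by Lemma \ref{lem:monotone}. Let $Q_\nu$ and $Q_\nu'$ be the projections onto the degrees in $I_\nu$ and $I_\nu'$. Then
\[
\beta T_f\beta^{-1}=vZ\Big(I-\sum_\nu Q_\nu'\Big)+\sum_\nu vQ_\nu ZQ_\nu'v^{-1}+\sum_\nu v(I-Q_\nu)ZQ_\nu'v^{-1}.
\]
The first term has norm at most $\|f\|_\infty$. The second is the orthogonal direct sum of the operators $Q_\nu v^{(\nu)}T_{g_\nu}(v^{(\nu)})^{-1}Q_\nu'$, so its norm is $\lesssim\sup_\nu[g_\nu]_{b_\nu}$ by Lemma \ref{lem:model}(a).

For the third term, fix $\nu$. Define $\rho'$ like $\rho$, except that $\rho'_{k+1}=\rho'_k$ for $e_\nu/2\le k<e_\nu$. Since $(I-Q_\nu)ZQ_\nu'$ maps degrees below $e_\nu/2$ to degrees at least $e_\nu$,
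\[
(I-Q_\nu)ZQ_\nu'=r_\nu^{e_\nu/2}\,(I-Q_\nu)\,\rho'T_f(\rho')^{-1}Q_\nu' .
\]
By Lemma \ref{lem:monotone}, the third term has norm at most $\sum_\nu2^\nu\exp(-2^{\nu+1})\|f\|_\infty\lesssim\|f\|_\infty$.

For the lower estimate, let $i=b_\nu+t$ with $t\ge1$. We must show that $2^{t/2}\|\Delta_ig_\nu\|_\infty\lesssim\mn{f}$. This is clear for $t\le4$. For $5\le t\le2\nu-2$, apply Lemma \ref{lem:model}(b) with $j=i+2$:
\[
2^{t/2}\|\Delta_ig_\nu\|_\infty\lesssim\|P_jv^{(\nu)}T_{\Delta_ig_\nu}(v^{(\nu)})^{-1}P_j\|=\|P_j\beta T_{\Delta_if}\beta^{-1}P_j\|\lesssim\mn{f}.
\]
For $t\ge2\nu-1$, the Schwarz lemma gives
\[
\|\Delta_ig_\nu\|_\infty\le r_\nu^{2^{i-1}}\|\Delta_if\|_\infty\lesssim\exp(-2^{t-1-\nu})\|f\|_\infty\le\exp(-2^{(t-3)/2})\|f\|_\infty ,
\]
and $2^{t/2}\exp(-2^{(t-3)/2})$ is bounded. This proves \eqref{eq:claim}.

For $\nu\ge4$, $z\in\bB_d$ and $\theta\ne0$, consider the unital homomorphisms
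\[
f\mapsto\begin{bmatrix}g_\nu(z)&|2^{b_\nu}\theta|^{-1/2}\big(R_\theta g_\nu(z)-g_\nu(z)\big)\\0&R_\theta g_\nu(z)\end{bmatrix}.
\]
By \eqref{eq:claim} and Lemma \ref{lem:diff}, the supremum of the norms of these matrices is comparable to $\mn{f}$. Hence $\Mult(\cH)$ is topologically $2$-subhomogeneous. Finally, for $m=2^{b_\nu+\nu}$, \eqref{eq:claim} gives $\mn{z_1^m}\gtrsim2^{\nu/2}r_\nu^m=2^{\nu/2}/e$. Thus $\Mult(\cH)\ne H^\infty(\bB_d)$.
\end{proof}

\section{Reflexive subhomogeneous algebras}\label{sec:reflexive}

For $s<-1$, the algebra $\Mult(\cH_s(\bD))$ is reflexive as a Banach space. This motivated \cite[Question 10.2]{AHMR}, which asks whether an infinite-dimensional unital operator algebra can be both subhomogeneous and reflexive.

As stated, the question has a positive answer. If $X\subset C[0,1]$ is an isometric copy of $\ell^2$, then the functions $\left[\begin{smallmatrix}\lambda&f\\0&\lambda\end{smallmatrix}\right]$ with $\lambda\in\bC$ and $f\in X$ form such a subalgebra of $C([0,1],M_2)$. We show that every example owes its infinite dimension to its radical. For uniform algebras, it is known that even weak sequential completeness forces finite dimension; see \cite{FI}.

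\begin{prop}
Let $\cA$ be a topologically subhomogeneous unital Banach algebra. If some element of $\cA$ has infinite spectrum, then $\cA$ contains an isomorphic copy of $c_0$. In particular, if $\cA$ is reflexive, then $\cA/\operatorname{rad}\cA$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $a$ have infinite spectrum $\Sigma$. Then $\partial\Sigma$ is infinite, so there are disjoint open discs $B_1,B_2,\dots$ centered at points of $\partial\Sigma$. Choose $\mu_k\notin\Sigma$ so close to the center of $B_k$ that, with $\delta_k=\operatorname{dist}(\mu_k,\Sigma)$, the disc of radius $2\delta_k$ about $\mu_k$ lies in $B_k$. The element $g_k=\delta_k(a-\mu_k)^{-1}$ has spectral radius $1$.

Let $\pi$ be as in \eqref{eq:subhom}. If $\pi(a)$ has no eigenvalue in $B_k$, then $\pi(g_k)$ has spectral radius at most $1/2$. By Lemma \ref{lem:CH}(c), there is $m_k$ such that $\|\pi(g_k^{m_k})\|\le2^{-k}$ for all such $\pi$. Put $f_k=g_k^{m_k}/\|g_k^{m_k}\|$, and note that the denominator is at least $1$. For a given $\pi$, at most $n$ of the discs contain an eigenvalue of $\pi(a)$. Hence $\sum_k\|\pi(f_k)\|\le nC_2+1$, and so
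\[
\Big\|\sum_kt_kf_k\Big\|\le C_1(nC_2+1)\max_k|t_k|
\]
for all finitely supported scalar sequences $(t_k)$. Thus $\sum f_k$ is a weakly unconditionally Cauchy series of unit vectors. By the theorem of Bessaga and Pe\l czy\'nski \cite{BP}, a Banach space with such a series contains $c_0$.

The last assertion follows from Kaplansky's theorem \cite{Kap} that a semisimple Banach algebra in which every element has finite spectrum is finite-dimensional.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{The exceptional spaces}
Theorems \ref{thm:top} and \ref{thm:examples} locate the rate of oscillation at which subhomogeneous multiplier algebras other than $H^\infty(\bB_d)$ first appear. They do not classify these algebras.

\begin{quest}
Which topologically subhomogeneous algebras arise as multiplier algebras of regular unitarily invariant spaces?
\end{quest}

\subsection{Quantitative bounds}
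Because it relies on Szemer\'edi's theorem, the proof of Proposition \ref{prop:npoint} gives a poor dependence of $C$ on $\varepsilon$.

\begin{quest}
In the setting of Proposition \ref{prop:npoint}, is there $\gamma<1$, depending only on $n$, such that $\pn{z_1^m}\lesssim\Omega(m)^\gamma$?
\end{quest}

\end{document}
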